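# Sharp-interface limit through singularities for a problem of phase segregation of the Allen–Cahn type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the law by which phase boundaries recede in the Allen–Cahn system with memory studied by Colli, Gilardi, Podio-Guidugli and Sprekels. For a dissolving inclusion, we prove that the solutions converge to the level-set solution of an explicit, fully nonlinear curvature flow. The convergence holds in every dimension and for all times, with no assumption on the singularities of the flow or on the convergence of the energies. We also determine the long-time limit of the chemical potential: at each point, it records the mean curvature with which the front went by.

## 1. Problem setting

In Podio-Guidugli's theory of phase segregation [21], the order parameter $\rho\in(0,1)$ and the chemical potential $\mu\ge0$ obey a balance of microforces and a balance of microenergy:

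$$\kappa\rho_t-\Delta\rho+f'(\rho)=\mu,\qquad \partial_t(-\mu^2\rho)=\mu(\kappa\rho_t^2+\bar\sigma).\tag{1.1}$$

Here $f$ is a double-well potential, singular at $0$ and $1$, $\kappa$ is a positive constant, and $\bar\sigma$ is a source. Colli, Gilardi, Podio-Guidugli and Sprekels [8] selected the maximal solution of the second equation and proved global well-posedness. They also showed that $\varphi:=\mu\sqrt\rho$ has a limit $\varphi_\infty$ as $t\to\infty$, which enters the stationary problem as a coefficient. Their results do not say how phase boundaries move, nor what $\varphi_\infty$ is. We answer both questions for dissolving inclusions.

We take $\bar\sigma=0$ and $\kappa=1$. We consider lengths of order $\varepsilon^{-1}$, times of order $\varepsilon^{-2}$ and chemical potentials of order $\varepsilon$. After rescaling, the problem of [8] reads

$$\varepsilon\rho_t-\varepsilon\Delta\rho+\frac{f'(\rho)}\varepsilon=\mu=\frac{\varphi}{\sqrt\rho}\quad\text{in }\Omega\times(0,\infty),\tag{1.2}$$

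$$\varphi=(\varphi_0-I)^+,\qquad I(x,t):=\int_0^t\frac{\varepsilon\rho_t^2}{2\sqrt\rho}\,ds,\tag{1.3}$$

$$\partial_n\rho=0\ \text{ on }\partial\Omega,\qquad \rho(0)=\rho_0^\varepsilon.\tag{1.4}$$

For $\varphi_0=0$ this is the Allen–Cahn equation. Its convergence to mean curvature flow past singularities was proved by comparison methods in [12, 5] and by varifold methods in [17, 24]. Forcing terms with $\varepsilon^{-1}\iint\mu^2\le C$ were treated in [20], for the quartic potential, by means of the compactness theorem of [22]. That theorem has recently been extended to all dimensions [13]. Soner [23] obtained subsequential convergence for a phase-field system in which the second field diffuses. A nonlinear relation between velocity and curvature, of the kind found below, appears in a model of cell motility [6], where it is derived formally in the plane and justified in one dimension. We know of no earlier sharp-interface result for (1.1).

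## 2. Solution strategy and summary of contents

The passage of a front takes a time of order $\varepsilon$ and changes $I$ by an amount of order one. Hence $\mu$ varies across the transition layer and depends nonlinearly on the recent speed of the front. No comparison principle is available for the system. The energy estimate gives only weak convergence of the speed, and oscillations of the speed could change the limit law.

We first subtract a corrector from $\rho$. This confines the forcing to the layer and makes varifold methods applicable (Sections 4 and 5). We then show that all levels of $\rho$ in the layer have asymptotically the same distribution of speeds. Together with an elementary inequality, this implies that the memory can supply only a fraction $1-\sqrt{a/b}$ of the energy dissipated by oscillations, where $a<b$ are the wells. It follows that the limit is a forced Brakke flow, that oscillations vanish at its regular points, and that the law holds there (Section 6).

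A measure estimate for contact points shows that the singular points can be ignored in the viscosity formulation, and the limit is then unique (Section 7). Section 8 treats the chemical potential. The results are stated in Section 3, and some barriers are constructed in the Appendix.

## 3. Main results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain. As in [8], $f\ge0$ is the sum of a convex function and a function with bounded derivative, and $f'(0+)=-\infty$, $f'(1-)=+\infty$. We also assume that

$$f\in C^\infty(0,1),\qquad f^{-1}(0)=\{a,b\},\quad a<b,\qquad f''(a),\,f''(b)>0.\tag{3.1}$$

This covers the logarithmic potential at every subcritical temperature. The function $\varphi_0\ge0$ is smooth on $\mathbb R^N$ and bounded with its derivatives.

Put $p:=\sqrt{2f}$ on $[a,b]$, and let $q$ solve $q'=p(q)$, $q(0)=(a+b)/2$. Define

$$\sigma:=\int_a^bp,\qquad D(r):=\int_r^b\frac{p(s)}{2\sqrt s}\,ds,\qquad F(x,\lambda):=\int_a^b\frac{(\varphi_0(x)-\lambda D(r))^+}{\sqrt r}\,dr.$$

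We extend $p$ and $D$ by zero to $r>b$. By Fubini's theorem,

$$\int_a^b\frac{D(r)}{\sqrt r}\,dr=\int_a^b\gamma(r)p(r)\,dr,\qquad \gamma(r):=1-\sqrt{a/r}.\tag{3.2}$$

Set $\gamma_*:=\gamma(b)<1$. By (3.2), the slope of $\lambda\mapsto\sigma\lambda+F(x,\lambda)$ lies between $(1-\gamma_*)\sigma$ and $\sigma$. For $\sigma H\ge F(x,0)$, let $G(x,H)$ be the unique solution $U\ge0$ of

$$\boxed{\ \sigma H=\sigma U+F(x,U).\ }\tag{3.3}$$

Otherwise, let $G(x,H):=0$. Then $G$ is Lipschitz continuous, and nondecreasing in $H$. In what follows $U$ is the inward normal speed, and $H$ is the sum of the principal curvatures, positive for balls.

The inclusion is a smooth open set $E_0\Subset\Omega$ whose curvature exceeds the critical value:

$$\sigma H>F(x,0)=2(\sqrt b-\sqrt a)\varphi_0(x)\quad\text{on }\partial E_0.\tag{3.4}$$

Let $d$ be a smooth function with $|\nabla d|\le1$, positive in $E_0$ and negative outside $\overline E_0$. We take it equal to the signed distance near $\partial E_0$ and constant outside a compact subset of $\Omega$. The initial data are smooth and satisfy

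$$\rho_0^\varepsilon=q(d/\varepsilon)+\varepsilon y_0^\varepsilon\ge a,\qquad |y_0^\varepsilon|+\varepsilon|\nabla y_0^\varepsilon|+\varepsilon^2|\nabla^2y_0^\varepsilon|\le C,\qquad\partial_ny_0^\varepsilon=0,\tag{3.5}$$

$$-\varepsilon\Delta\rho_0^\varepsilon+f'(\rho_0^\varepsilon)/\varepsilon>\varphi_0/\sqrt{\rho_0^\varepsilon}\quad\text{in }\overline\Omega.\tag{3.6}$$

Condition (3.6) says that $\rho_t(0)<0$. Such data exist for every $E_0$ satisfying (3.4); see Lemma A.1.

Finally, let $\Psi$ be the unique bounded, uniformly continuous viscosity solution [5, 14, 15] of

$$\Psi_t+|\nabla\Psi|\,G\Big(x,-\operatorname{div}\frac{\nabla\Psi}{|\nabla\Psi|}\Big)=0\ \text{ in }\mathbb R^N\times(0,\infty),\qquad\Psi(0)=d.\tag{3.7}$$

**Theorem 3.1.** *Under these assumptions, let $(\rho^\varepsilon,\varphi^\varepsilon)$ solve (1.2)–(1.4). Then, as $\varepsilon\to0$,*

$$\rho^\varepsilon=b+O(\varepsilon)\ \text{ locally uniformly in }\{\Psi>0\},\qquad \rho^\varepsilon=a+O(\varepsilon)\ \text{ locally uniformly in }\{\Psi<0\}.$$

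*The front $\{\Psi=0\}$ is the graph $t=\tau(x)$ of a continuous arrival time $\tau:\overline E_0\to[0,\infty]$. For a.e. $x$ with $\tau(x)<\infty$, the front near $(x,\tau(x))$ is a moving graph of class $W^{2,1}_k$ for every finite $k$, and it satisfies $U=G(\cdot,H)$ a.e.*

For a.e. such $x$, we write $U(x)$ and $H(x)$ for the speed and the mean curvature of the front at $(x,\tau(x))$. The proof shows that $0<U(x)<\infty$ a.e.

**Theorem 3.2.** *For every $t>0$ and every finite $k$, $\varphi^\varepsilon(t)$ converges in $L^k(\Omega)$. The limit equals*

$$(\varphi_0-D(a)U)^+=\frac1{\sqrt a}\Big(\sqrt b\,\varphi_0-\frac\sigma2H\Big)^+\tag{3.8}$$

*on $\{\tau<t\}$, and $\varphi_0$ elsewhere.*

*Suppose in addition that $\tau$ is finite, as is always the case when $\varphi_0$ is constant. Then $\varphi_\infty^\varepsilon:=\lim_{t\to\infty}\varphi^\varepsilon(t)$ converges in $L^k(\Omega)$ to the function (3.8) in $E_0$ and to $\varphi_0$ elsewhere.*

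**Remark 3.3.** While $D(a)U\le\varphi_0$, the law (3.3) reads

$$\Big(\int_a^bp(r)\sqrt{a/r}\,dr\Big)\,U=\sigma H-2(\sqrt b-\sqrt a)\varphi_0.\tag{3.9}$$

With $\varphi$ frozen, the coefficient of $U$ would be $\sigma$. Thus the memory increases the mobility, by a factor that is unbounded for the logarithmic potential at low temperature. At higher speeds the chemical potential is exhausted inside the layer, and the law becomes nonlinear. For a ball centered at $0$ and constant $\varphi_0>0$, the function (3.8) vanishes exactly where $|x|\le\sigma(N-1)/(2\sqrt b\,\varphi_0)$.

**Remark 3.4.** Monotonicity in time is used throughout. We make no claim about fronts that advance or reverse their direction.

## 4. A priori estimates

We drop the index $\varepsilon$ and take $\varepsilon$ small. Constants may depend on an arbitrary final time $T$, but not on $\varepsilon$. We fix $\delta_0\in(0,(b-a)/4)$ such that $f''\ge c>0$ within distance $\delta_0$ of the wells, and we set

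$$e[v]:=\frac\varepsilon2|\nabla v|^2+\frac{f(v)}\varepsilon,\qquad\xi[v]:=\frac\varepsilon2|\nabla v|^2-\frac{f(v)}\varepsilon.$$

By [8], for fixed $\varepsilon$ the solution exists, is unique and stays away from $0$ and $1$. On $\Omega\times(0,T)$ it belongs to every $W^{2,1}_k$, and $\rho_t$ is bounded.

**Lemma 4.1.** *We have $\rho_t<0$, $a<\rho\le b+C\varepsilon$ and $0\le\mu\le\varphi_0/\sqrt\rho$. Moreover,*

$$\partial_te[\rho]+\operatorname{div}(\varepsilon|\rho_t|\nabla\rho)=-\varepsilon\rho_t^2-\mu|\rho_t|,\qquad \sup_t\int_\Omega e[\rho]+\iint\varepsilon\rho_t^2\le C.\tag{4.1}$$

*Proof.* By (1.3), $\mu_t=-\rho_t(\mu+\varepsilon\rho_t1_{\{\varphi>0\}})/(2\rho)$. Differentiating (1.2) in time gives

$$\varepsilon^2(\partial_t-\Delta)\rho_t=-(f''(\rho)+\omega)\rho_t,\qquad|\omega|\le C(\varepsilon+\varepsilon^2|\rho_t|).\tag{4.2}$$

This is a linear equation with a bounded coefficient and Neumann data, so (3.6) gives $\rho_t<0$. Comparison with the constant $a$ gives $\rho\ge a$, and the inequality is strict because $\rho_t<0$. Multiplying (1.2) by $\rho_t$ yields (4.1). ∎

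**Lemma 4.2.** *Let $r_0\in\{a,b\}$, and suppose that $|\rho-r_0|\le\delta_0$ in a fixed relatively open subset of $\overline\Omega\times[0,\infty)$. Then, locally in that set, $|\rho-r_0|\le C\varepsilon$ and $|\nabla\rho|\le C$. Locally in its intersection with $\Omega\times(0,\infty)$,*

$$-o(\varepsilon)\le\rho-r_0\le\frac{\varepsilon\varphi_0}{\sqrt{r_0}\,f''(r_0)}+o(\varepsilon).\tag{4.3}$$

*For $r_0=b$, the upper bound holds locally in all of $\Omega\times(0,\infty)$.*

*Proof.* The function $z=(\rho-r_0)/\varepsilon$ solves $\varepsilon^2(z_t-\Delta z)+\tilde cz=\mu$ with $\tilde c\ge c$. Exponential barriers show that its values at a fixed positive distance have an exponentially small effect. At $t=0$ and near $\partial\Omega$, $z$ is locally bounded by (3.5) and Lemma 4.1. Hence $z$ is locally bounded, and so is $\varepsilon\nabla z$, by parabolic estimates at scale $\varepsilon$.

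Now $\tilde c=f''(r_0)+O(\varepsilon)$, and the same barriers give (4.3). For the last assertion, apply them to $z^+$, which is bounded. ∎

**The corrector.** Fix a smooth positive function $c_0$ on $[0,1]$ that equals $f''$ at $a$ and at $b$. Let $y$ solve

$$\varepsilon^2(y_t-\Delta y)+c_0(\rho)y=\mu,\qquad\partial_ny=0,\qquad y(0)=y_0^\varepsilon,\tag{4.4}$$

and put $v:=\rho-\varepsilon y$. Then $v(0)=q(d/\varepsilon)$ and

$$\varepsilon v_t-\varepsilon\Delta v+\frac{f'(v)}\varepsilon=g:=y\Big(c_0(\rho)-\int_0^1f''(v+s\varepsilon y)\,ds\Big).\tag{4.5}$$

The maximum principle and parabolic estimates at scale $\varepsilon$ bound $|y|$, $\varepsilon|\nabla y|$ and $\varepsilon|\nabla\rho|$. They also show that $\varepsilon\nabla v$ is uniformly Hölder continuous at that scale, and that $\varepsilon^2y_t$ is bounded in $L^4$.

**Lemma 4.3.** *We have*

$$|g|\le C\big(\sqrt{f(v)}+\varepsilon\big),\qquad\varepsilon|\nabla g|\le C\big(\sqrt{f(v)}+\varepsilon+\varepsilon|\nabla v|\big),\tag{4.6}$$

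*and $\sqrt\varepsilon\,(v_t-\rho_t)\to0$ in $L^2(\Omega\times(0,T))$.*

*Proof.* The bracket in (4.5) is a smooth function of $(v,\varepsilon y)$ that vanishes at $(a,0)$ and $(b,0)$. This gives (4.6).

Next, $y_t$ solves (4.4) with right-hand side $\mu_t-c_0'(\rho)\rho_ty$. This is bounded in $L^1$, because $\rho$ and $\varphi$ are monotone in time. Since $\varepsilon^2y_t(0)$ is bounded, the $L^1$ estimate for (4.4) gives $\|y_t\|_1\le C$. Therefore

$$\varepsilon\|\varepsilon y_t\|_2^2\le\varepsilon^{-1}\|\varepsilon^2y_t\|_1^{2/3}\|\varepsilon^2y_t\|_4^{4/3}\le C\varepsilon^{1/3}.\qquad∎$$

From now on $e:=e[v]$, $\xi:=\xi[v]$ and $\mathscr H:=-\varepsilon\Delta v+f'(v)/\varepsilon=g-\varepsilon v_t$. Then $e-e[\rho]$ and $\xi-\xi[\rho]$ tend to zero in $L^1(\Omega)$, uniformly in time. Furthermore,

$$\frac{g^2}\varepsilon\le C(e+\varepsilon),\qquad\int_0^T\!\!\int_\Omega\frac{\mathscr H^2}\varepsilon\le C,\qquad\operatorname{div}(e\,\mathrm{Id}-\varepsilon\nabla v\otimes\nabla v)=\mathscr H\nabla v.\tag{4.7}$$

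The next estimate is a perturbed Modica inequality, in the spirit of [16].

**Lemma 4.4.** $\ \xi\le\varepsilon^{1/3}(e+1)$.

*Proof.* On $[a-C\varepsilon,b+C\varepsilon]$, let $f_\varepsilon:=f+\varepsilon^{3/2}$. Let $S$ be the primitive of $f_\varepsilon^{-1/2}$ with $\int_a^bS\sqrt{f_\varepsilon}=0$, so that $|S|\le C|\log\varepsilon|$. Set

$$\Gamma(r):=-\sqrt\varepsilon\int_a^rS\sqrt{f_\varepsilon},\qquad\tilde f:=f_\varepsilon+\Gamma,\qquad\ell:=\sqrt\varepsilon\,|\log\varepsilon|.$$

The function $\Gamma$ vanishes at $a$ and $b$, and is nonnegative in between because $S$ is increasing. Also

$$|\Gamma|\le C\ell f_\varepsilon,\quad|\Gamma'|\le C\ell\sqrt{f_\varepsilon},\quad|\Gamma''|\le C\ell,\quad2f_\varepsilon\Gamma''-f'\Gamma'=-2\sqrt\varepsilon f_\varepsilon.$$

Hence $2\tilde f\Gamma''-\tilde f'\Gamma'\le-\sqrt\varepsilon f_\varepsilon$.

In the variables $(x/\varepsilon,t/\varepsilon^2)$, consider $M:=\frac12|\nabla v|^2-\tilde f(v)$. It is negative at $t=0$. It is also negative near $\partial\Omega$, where $|\nabla v|\le C\varepsilon$ by Lemma 4.2.

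At a first zero of $M$ we would have $|\nabla v|^2=2\tilde f$ and $\nabla^2v\,\nabla v=\tilde f'\nabla v$, so that $|\nabla^2v|^2\ge\tilde f'^2$. By (4.6), at that point

$$\begin{aligned}0\le(\partial_t-\Delta)M&=-|\nabla^2v|^2+\tilde f'f'+\Gamma''|\nabla v|^2+\varepsilon\nabla g\cdot\nabla v-\varepsilon g\tilde f'\\&\le2\tilde f\Gamma''-\tilde f'\Gamma'+C\varepsilon f_\varepsilon<0.\end{aligned}$$

Thus $M<0$ everywhere, that is, $\varepsilon\xi\le\varepsilon^{3/2}+C\ell f_\varepsilon(v)$. ∎

Let $K_{x_0,s}(x,t):=(4\pi(s-t))^{-(N-1)/2}e^{-|x-x_0|^2/4(s-t)}$. Fix a smooth cutoff $\zeta_0$ with compact support in $\Omega$, equal to $1$ near $\overline E_0$.

**Lemma 4.5.** *For $x_0$ in a fixed small neighborhood of $\overline E_0$ and $s\le T$, put $\Theta(t):=\int\zeta_0K_{x_0,s}\,e\,dx$. Then, uniformly,*

$$\Theta(t_2)\le(1+o(1))\,e^{C(t_2-t_1)}\Theta(t_1)+o(1)\qquad\text{for }0\le t_1\le t_2\le s-\varepsilon^2.$$

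*Proof.* We follow [17]. For $\psi\ge0$, the last identity in (4.7) and completion of a square give

$$\frac d{dt}\int\psi e\le\int\frac{\psi g^2}{4\varepsilon}+(\psi_t+\Delta\psi)e-\varepsilon\Big(\nabla^2\psi-\frac{\nabla\psi\otimes\nabla\psi}\psi\Big)(\nabla v,\nabla v).$$

For $\psi=K_{x_0,s}$, the last two terms add up to $K_{x_0,s}\,\xi/(2(s-t))$. For $\psi=\zeta_0K_{x_0,s}$, the derivatives of $\zeta_0$ contribute $O(\varepsilon)$, by Lemma 4.2. Hence (4.7) and Lemma 4.4 give

$$\Theta'\le\Big(C+\frac{\varepsilon^{1/3}}{s-t}\Big)\Theta+\frac{C\varepsilon^{1/3}}{\sqrt{s-t}},$$

and we integrate. ∎

## 5. The limit interface

Set $P:=p(\rho)/\varepsilon$. By (4.1) and (4.7), any sequence $\varepsilon\to0$ has a subsequence with the following properties.

- $\rho\to a+(b-a)\chi$ in $L^1_{\rm loc}$, where $\chi$ is a characteristic function of class $BV_{\rm loc}$ in space-time.
- $e(t)\,dx\rightharpoonup\sigma m_t$ for every $t$. We put $m:=m_t\,dt$.
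- As measures on $\Omega\times[0,\infty)$,

$$\varepsilon\rho_t^2\rightharpoonup\mathcal Q,\qquad\mu|\rho_t|\rightharpoonup\mathcal W,\qquad\varepsilon|\rho_t|\nabla\rho\rightharpoonup\sigma Jm,\qquad gP\rightharpoonup\bar Fm.\tag{5.1}$$

The last two limits have densities by the Cauchy–Schwarz inequality.

Let $\Sigma\subset\overline E_0\times[0,\infty)$ be the set of accumulation points of the sets $\{a+\delta_0\le\rho\le b-\delta_0\}$. By Lemma 4.2, its complement is the union of two relatively open sets $O_a$ and $O_b$, in which $\rho\to a$ and $\rho\to b$ locally uniformly. By Lemma 4.2 and (4.1), the measures $m$, $\mathcal Q$ and $\mathcal W$ are carried by $\Sigma$, and $m_t$ is carried by the slice $\Sigma_t$.

The slices of $O_a$ increase with time and those of $O_b$ decrease. Hence each fiber $\Sigma^x:=\{t:(x,t)\in\Sigma\}$ is an interval, possibly empty.

**Lemma 5.1.** *We have $\Sigma_0=\partial E_0$ and $m_t(B_r)\le Cr^{N-1}$. If $(x,t)\in\Sigma$ and $0<r^2\le t$, then*

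$$m_{t-r^2}(B_{Cr}(x))\ge cr^{N-1}.\tag{5.2}$$

*Every $\Sigma_t$ has finite $\mathcal H^{N-1}$ measure. Outside a Borel set $Z$ of Lebesgue measure zero, $\Sigma^x$ contains at most one point.*

*Proof.* The upper bound follows from Lemma 4.5, since $\Theta(0)\le C$.

At a point $(x_\varepsilon,t_\varepsilon)$ where $a+\delta_0\le\rho\le b-\delta_0$, the gradient bound gives $\Theta(t_\varepsilon)\ge c$ for the kernel $K_{x_\varepsilon,t_\varepsilon+\varepsilon^2}$. Lemma 4.5 carries this bound back to earlier times. This proves (5.2), because the upper bound controls the Gaussian tails. It also proves $\Sigma_0=\partial E_0$, because $\Theta(0)\to0$ if $t_\varepsilon\to0$ and $x_\varepsilon\to x\notin\partial E_0$.

By (5.2), $\Sigma_t$ can be covered by $Cr^{1-N}$ balls of radius $Cr$. Finally, take $Z:=\bigcup_{t\in\mathbb Q}\Sigma_t$. ∎

We need to know that little energy lies near the wells. For $\delta<\delta_0$, let $\beta(r)$ equal $r-a$ for $r\le a+\delta$ and $r-b$ for $r\ge b-\delta$, and be affine in between. In the middle range, $\beta'\ge-C\delta$ and $f'\beta\ge-C\delta f$. Everywhere, $|\beta|\le C\sqrt f$. Testing the definition of $\mathscr H$ with $\zeta\beta(v)$, where $\zeta\ge0$, we find

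$$\int_{\{\operatorname{dist}(v,\{a,b\})\le\delta\}}\zeta e\le C\delta\int\zeta e+C\varepsilon\int(\zeta+|\nabla\zeta|)\Big(e+\frac{\mathscr H^2}\varepsilon\Big).\tag{5.3}$$

The next proof uses three known results.

- If a square-matrix-valued measure has a divergence that is a measure, then its polar has determinant zero a.e. with respect to its singular part [10].
- A varifold with locally bounded first variation and a.e. positive upper density is rectifiable [1].
- Let $u_i\ge0$ be bounded in $L^1$, with $\nabla u_i=\operatorname{div}X_i+Y_i$, $X_i\to0$ in $L^1$ and $Y_i$ bounded in $L^1$. Then $(u_i)$ is precompact in $L^1_{\rm loc}$. This is Allard's strong constancy lemma [2]; see [9] and [13, Lemma 2.5].

The eigenvalue argument below goes back to [3]. The use of the constancy lemma follows [11, 13].

**Lemma 5.2.** *We have $\xi\to0$ in $L^1(\Omega\times(0,T))$. For a.e. $t$, $m_t$ is the weight of an integral $(N-1)$-varifold. Its mean curvature vector $h$ belongs to $L^2_{\rm loc}(m)$, and $\mathscr H\nabla v\rightharpoonup\sigma hm$.*

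*Proof.* Fix $t>0$ and any subsequence along which $\int_\Omega\mathscr H^2/\varepsilon$ is bounded. For a.e. $t$ there is one, by Fatou's lemma.

*Rectifiability.* Any weak limit of $\varepsilon\nabla v\otimes\nabla v$ has the form $\sigma Am_t$. Here $A\ge0$, and $\operatorname{tr}A\le1$ by Lemma 4.4. By (4.7), the divergence of $(\mathrm{Id}-A)m_t$ is a measure. Since $m_t$ is singular, $A$ has the eigenvalue $1$. Hence $A=\nu\otimes\nu$ with $|\nu|=1$.

Taking traces gives $\xi\rightharpoonup0$, and therefore $\xi\to0$ in $L^1$ by Lemma 4.4. As $\mathcal H^{N-1}(\Sigma_t)<\infty$, the upper density of $m_t$ is positive $m_t$-a.e. So $m_t$ is rectifiable, with normal $\nu$.

*Integrality.* Blow up at a typical point, with tangent plane $\{x_N=0\}$ and multiplicity $\theta$, letting $\varepsilon$ tend to zero much faster than the radius. For the rescaled functions, $e\,dx$ converges to $\sigma\theta$ times the area measure of the plane. Locally in $L^1$, the quantities $\xi$, $\varepsilon|\nabla'v|^2$, $\mathscr H\nabla v$ and $\mathscr H^2$ tend to zero. Here $\nabla'$ is the gradient in $x'=(x_1,\dots,x_{N-1})$.

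Let $\zeta(x_N)$ be a cutoff equal to $1$ on $[-1,1]$. By (4.7), the constancy lemma applies to $\int\zeta e\,dx_N$, which therefore converges to $\sigma\theta$ in $L^1_{\rm loc}$. Fix $\delta$. By (5.3) and Chebyshev's inequality, we can choose vertical segments on which:

- the energy tends to $\sigma\theta$, and its part in $\{|x_N|\ge1/2\}$ tends to zero;
- $\int(|\xi|+\varepsilon|\nabla'v|^2)\,dx_N\to0$;
- the energy within distance $\delta$ of the wells is at most $C\delta$.

Stretch these segments by $1/\varepsilon$. Any limit of translates of $v$ is of class $C^1$ and satisfies $|v'|=p(v)$. If it takes a value in $(a,b)$, it is a translate of $q(\pm\,\cdot)$. So every interval on which $a+\delta<v<b-\delta$ carries energy $\sigma+O(\delta)+o(1)$. Hence $\theta$ is within $C\delta$ of an integer, for every $\delta$.

*Integration in time.* The limits found above do not depend on the subsequence. The times at which $\int_\Omega\mathscr H^2/\varepsilon>R$ have measure at most $C/R$. Dominated convergence therefore gives $\xi\to0$ and $\varepsilon\nabla v\otimes\nabla v\rightharpoonup\sigma\nu\otimes\nu\,m$ in space-time. The assertions about $h$ follow from (4.7). ∎

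In particular, $\varepsilon P^2\rightharpoonup\sigma m$ and $\sqrt\varepsilon(|\nabla\rho|-P)\to0$ in $L^2$. By the chain rule and the Cauchy–Schwarz inequality, there are densities $U\ge0$ and $n$ such that

$$\varepsilon P|\rho_t|\rightharpoonup-\sigma\partial_t\chi=:\sigma Um,\qquad\varepsilon P\nabla\rho\rightharpoonup\sigma\nabla\chi=:\sigma nm,\tag{5.4}$$

$$\sigma U^2m\le\mathcal Q,\qquad|n|\le1,\qquad|J|\le U.$$

By Lemma 5.1,

$$\text{the projection of }Um\text{ to }\Omega\text{ is Lebesgue measure on }\{x\in E_0:\Sigma^x\ne\emptyset\}.\tag{5.5}$$

The following argument is modeled on [19].

**Lemma 5.3.** *We have $J=Un$. On $\{U>0\}$, $m$-a.e., $|n|=1$; hence $m_t$ has multiplicity one there, and $n$ is its normal.*

*Proof.* By (4.1), $\partial_tm+\operatorname{div}(Jm)=-(\mathcal Q+\mathcal W)/\sigma$. Blow up isotropically in space-time at a typical point of $\{U>0\}$. By De Giorgi's theorem for $\chi$, the rescalings of $m$ converge to a positive multiple of the area measure of the hyperplane $(n,-U)^\perp$. The right-hand side disappears in this limit, so $(J,1)$ is tangent to the hyperplane. Thus $U=J\cdot n\le U|n|$, and equality must hold. ∎

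## 6. The law of motion

Where $\rho<b$, define the speed of the level of $\rho$ by

$$w:=|\rho_t|/P\in(0,\infty).$$

By a *layer* we mean the set where $\rho$ belongs to a fixed compact subset of $(a,b)$, with $t\le T$. On a layer, $P$ is comparable to $1/\varepsilon$, and (4.1) gives

$$\iint_{\rm layer}(1+w^2)\le C\varepsilon.\tag{6.1}$$

Let $\alpha_\delta$ be a cutoff supported in $[a+\delta,b-\delta]$ and equal to $1$ on $[a+2\delta,b-2\delta]$, with $\delta|\alpha_\delta'|+\delta^2|\alpha_\delta''|\le C$.

**Lemma 6.1.** *Let $\alpha\in C_c^\infty(a,b)$. Then $\alpha(\rho)P\rightharpoonup(\int\alpha)\,m$. If $\int\alpha=0$, then $\alpha(\rho)L(w)P\rightharpoonup0$ for every $L\in C[0,\infty)$ with $L(w)=o(w^2)$ at infinity.*

*Proof.* Write $p$ for $p(\rho)$. From (1.2), (4.2) and $f''=p'^2+pp''$ we obtain

$$\varepsilon^2\big(p^2w_t-\operatorname{div}(p^2\nabla w)\big)=wR,\qquad R:=-\omega p^2-\varepsilon\mu pp'+2\varepsilon pp''\xi[\rho].$$

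By (6.1) and Lemma 5.2, $R/\varepsilon\to0$ in $L^1$ on layers.

Let $\zeta$ be a test function in $\Omega\times(0,T)$. Put $\eta:=\zeta\alpha_\delta(\rho)$ and $l:=\log(1+w)$. Testing with $\eta^2/(\varepsilon(1+w))$, as in Moser's logarithmic estimate, gives

$$\varepsilon\iint\eta^2p^2|\nabla l|^2\le4\varepsilon\iint p^2|\nabla\eta|^2+2\varepsilon\iint|\partial_t(\eta^2p^2)|\,l+o(1).$$

The second term on the right is $O(\varepsilon)$ by (6.1). The first is at most $C\delta+o(1)$ by (5.3), because $p|\alpha_\delta'|\le C$. Since $\delta$ is arbitrary,

$$\varepsilon\iint_{\rm layer}\zeta^2|\nabla l|^2\to0.\tag{6.2}$$

The field $n_\varepsilon:=\nabla\rho/P$ is bounded on layers. Its divergence

$$\operatorname{div}n_\varepsilon=\frac{\varepsilon\rho_t-\mu}p-\frac{2p'}{p^2}\,\xi[\rho]$$

tends to zero in $L^1$ there. If $\int\alpha=0$, then $\alpha$ has a primitive $A\in C_c^\infty(a,b)$. For $L\in C_c^\infty[0,\infty)$, (6.1) and (6.2) give

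$$\iint\zeta L(w)\alpha(\rho)P=\iint\zeta L(w)\,n_\varepsilon\cdot\nabla A(\rho)+o(1)=-\iint A(\rho)\operatorname{div}(\zeta L(w)n_\varepsilon)+o(1)\to0.$$

The energy bounds allow us to pass to general $L$, and to test functions that do not vanish at $t=0,T$.

For the first assertion, take $L=1$ and compare $\alpha$ with the multiple of $\alpha_\delta p$ that has the same integral. By (5.3), the limits of $\alpha_\delta(\rho)pP=\alpha_\delta(\rho)\varepsilon P^2$ differ from $\sigma m$ by $O(\delta)$. ∎

We can now identify $\bar F$ in (5.1) as the mean force that $\mu$ exerts on the layer.

**Lemma 6.2.** *As first $\varepsilon\to0$ and then $\delta\to0$, $\alpha_\delta(\rho)\mu P\rightharpoonup\bar Fm$. Hence $0\le\bar F\le F(x,0)$. Moreover,*

$$\sigma h=(\sigma U+\bar F)\,n\qquad m\text{-a.e. on }\{|n|=1\}.\tag{6.3}$$

*Proof.* Put $\Pi:=\alpha_\delta p$, test (4.4) with $\zeta\Pi(\rho)/\varepsilon$, and move the derivatives off $y$. By (6.1), the terms containing a time derivative or a derivative of $\zeta$ tend to zero. Up to $o(\varepsilon)$ in $L^1$,

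$$\varepsilon^2\Delta\Pi(\rho)=\Pi'f'+\Pi''p^2=p\,(\alpha_\delta f''+3\alpha_\delta'pp'+\alpha_\delta''p^2).$$

Since $g=y\,(c_0-f'')(\rho)+O(\varepsilon)$, we obtain

$$\iint\zeta\alpha_\delta\mu P=\iint\zeta\alpha_\delta gP-\iint\zeta y\,(3\alpha_\delta'pp'+\alpha_\delta''p^2)P+o(1).$$

The last bracket is bounded and is supported on levels of total length $2\delta$. By Lemma 6.1 it contributes $O(\delta)$. By (4.6) and (5.3), so does $(1-\alpha_\delta)gP$. This proves the first assertion. The bounds on $\bar F$ follow from $0\le\mu\le\varphi_0/\sqrt\rho$ and Lemma 6.1.

By Lemmas 4.3, 5.2 and 5.3,

$$g\nabla v=\mathscr H\nabla v+\varepsilon v_t\nabla v\rightharpoonup\sigma(h-Un)m.\tag{6.4}$$

For a constant vector $n_0$, we have $\varepsilon|\nabla v-Pn_0|^2\rightharpoonup\sigma(1-2n\cdot n_0+|n_0|^2)m$. By (4.7) and the Cauchy–Schwarz inequality, it follows that $|\sigma(h-Un)-\bar Fn_0|\le C|n-n_0|$ a.e. on $\{|n|=1\}$. Letting $n_0$ range over $\mathbb Q^N$ gives (6.3). ∎

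**The key inequality.** Let $V\ge0$ and $W\ge0$ be the densities with respect to $m$ of the absolutely continuous parts of $\mathcal Q-\sigma U^2m$ and $\mathcal W$. The defect $V$ measures oscillation and concentration of the speed.

**Lemma 6.3.** *At $m$-a.e. point of $\{U>0\}$, for every $\lambda>0$,*

$$(U-\lambda)F(x,\lambda)+\lambda\bar F-W\le\gamma_*\big(V+\sigma(U-\lambda)^2\big).\tag{6.5}$$

*Proof.* Fix $\lambda$, and consider the nonnegative functions

$$\Phi(w):=w-\lambda-\lambda\log\frac w\lambda,\qquad\Lambda(w):=\lambda\Big(\log\frac w\lambda+\frac\lambda w-1\Big).$$

They satisfy

$$\Phi(w)+\Lambda(w)=\frac{(w-\lambda)^2}w,\qquad(w'-\lambda)\Big(1-\frac\lambda w\Big)\le\Phi(w')+\Lambda(w).\tag{6.6}$$

Indeed, the two sides of the inequality differ by $\lambda\,(w'/w-1-\log(w'/w))$. Set

$$L(w):=w\Lambda(w),\qquad Q_\lambda:=\varepsilon(|\rho_t|-\lambda P)^2,\qquad\mu_\lambda:=\frac{(\varphi_0-\lambda D(\rho))^+}{\sqrt\rho}.$$

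Let $Y:=\varepsilon P|\rho_t|\Phi(w)$ where $\rho<b$, and $Y:=\varepsilon\rho_t^2$ elsewhere. The identity in (6.6) gives

$$0\le Y\le Q_\lambda-\alpha_\delta(\rho)p(\rho)L(w)P.\tag{6.7}$$

Let $x$ lie in a compact subset of $E_0$, so that $D(\rho_0^\varepsilon(x))=O(\varepsilon^2)$. By (1.3), for some $\vartheta=\vartheta(x,t)\in[0,1]$,

$$\mu_\lambda-\mu=\frac{\vartheta}{\sqrt\rho}\big(I-\lambda D(\rho)\big)=\frac\vartheta{\sqrt\rho}\int_0^t\frac{\varepsilon|\rho_t|(|\rho_t|-\lambda P)}{2\sqrt\rho}\,ds+O(\varepsilon^2).$$

Multiply by $1-\lambda/w(t)$ and use (6.6) with $w'=w(s)$. At times $s$ with $\rho\ge b$, use $1-\lambda/w(t)\le1$ instead. The resulting bound is nonnegative, so $\vartheta$ may be dropped:

$$(\mu_\lambda-\mu)\Big(1-\frac\lambda w\Big)\le\frac1{\sqrt\rho}\Big(\int_0^t\frac Y{2\sqrt\rho}\,ds+D(\rho)\Lambda(w)\Big)+C\varepsilon^2\Big|1-\frac\lambda w\Big|.$$

Now multiply by $\alpha_\delta(\rho)|\rho_t|$ and integrate over $(0,T)$. Monotonicity gives

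$$\frac1{2\sqrt{\rho(s)}}\int_s^T\frac{|\rho_t|}{\sqrt\rho}\,dt\le\gamma(\rho(s)).$$

Hence Fubini's theorem and (6.7) yield

$$\int_0^T\alpha_\delta(\rho)(\mu_\lambda-\mu)(|\rho_t|-\lambda P)\,dt\le\int_0^T\Big[\gamma(\rho)Q_\lambda+(\alpha_\delta\Xi)(\rho)L(w)P\Big]dt\tag{6.8}$$

up to an error that tends to zero in $L^1(dx)$. Here $\Xi(r):=D(r)/\sqrt r-\gamma(r)p(r)$.

Integrate (6.8) against a nonnegative $\zeta\in C_c(E_0)$, choosing $T$ so that $\{t=T\}$ carries no limit mass. Let $\varepsilon\to0$ and then $\delta\to0$. By (3.2), $\int\alpha_\delta\Xi\to0$. So $\alpha_\delta\Xi$ is a function of mean zero plus a vanishing multiple of a fixed bump, and by Lemma 6.1 the last term disappears.

The other terms converge by (5.1), (5.4) and Lemmas 6.1 and 6.2. For $\alpha_\delta\mu_\lambda|\rho_t|$ we use the chain rule, and for $\alpha_\delta\mu|\rho_t|$ we use $\int(1-\alpha_\delta(\rho))|\rho_t|\,dt\le4\delta+C\varepsilon$. We conclude that the signed measure

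$$\gamma_*\big(\mathcal Q-2\sigma\lambda Um+\sigma\lambda^2m\big)+\mathcal W-\big((U-\lambda)F(\cdot,\lambda)+\lambda\bar F\big)m$$

on $E_0\times[0,T]$ has a nonnegative projection to $E_0$.

This measure is carried by $\Sigma$, and over $E_0\setminus Z$ the projection of $\Sigma$ is injective. So the measure itself is nonnegative over $E_0\setminus Z$. By (5.5), that region contains $m$-almost all of $\{U>0\}$. Taking densities proves (6.5) for rational $\lambda$, and continuity gives the rest. ∎

**Regular points.** Take $\lambda=U$ in (6.5) and use (6.3). On $\{U>0\}$ we find

$$\sigma U^2+V+W\ge\sigma\,h\cdot Un+(1-\gamma_*)V.\tag{6.9}$$

Thus $\mathcal Q+\mathcal W\ge\sigma(h\cdot Un)\,m$ everywhere. The field $\mathbf u:=Un-h$ is bounded by (6.4) and (4.7). It is normal by Lemma 5.3 and Brakke's perpendicularity theorem [7]. Passing to the limit in (4.1), for all $t_1<t_2$ and all test functions $\zeta\ge0$ we get

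$$m_t(\zeta)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big[\zeta_t+(\nabla\zeta-\zeta h)\cdot(h+\mathbf u)\big]\,dm_t\,dt.\tag{6.10}$$

We use the following case of the theorem of Kasai and Tonegawa [18, Theorem 3.2]. *Suppose that, in a space-time cylinder, $m_t$ has unit density for a.e. $t$, has bounded density ratios, and satisfies (6.10) with $\mathbf u$ bounded. Then, for a.e. $t$ and $\mathcal H^{N-1}$-a.e. $x\in\operatorname{spt}m_t$, the supports form near $(x,t)$ a continuous moving graph with Hölder continuous spatial gradient.*

Call a point of $\Sigma$ *regular* if, near it and in suitable coordinates:

- $\Sigma$ is a graph $x_N=z(x',t)$, with $O_b$ below and $O_a$ above;
- $z\in W^{2,1}_k$ for all finite $k$;
- the speed and curvature of the graph satisfy $U=G(x,H)$ a.e.

**Lemma 6.4.** *There is a Lebesgue null set $Z'\supset Z$ such that every $(x,t)\in\Sigma$ with $x\notin Z'$ is regular. Near these points, $m$ is the area measure of the graph times $dt$, and $\mathcal Q=\sigma U^2m$.*

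*Proof.* By (5.5), it suffices to treat $m$-a.e. point $(x_0,t_0)$ of $\{U>0\}$. By Lemma 5.3, we may assume that $m_{t_0}$ has a tangent plane of multiplicity one at $x_0$.

Parabolic cylinders of radius $r$ have $m$-measure at most $Cr^{N+1}$. By Vitali's covering lemma, we may therefore also assume that the cylinders centered at $(x_0,t_0)$ have $(\mathcal Q+\mathcal W)$-measure $O(r^{N+1})$. For $\zeta_r:=\zeta((\cdot-x_0)/r)$, identity (4.1) then gives

$$|m_{t_0}(\zeta_r)-m_{t_0-r^2}(\zeta_r)|=O(r^N).$$

Hence $\int K_{x_0,t_0}(\cdot,t_0-r^2)\,dm_{t_0-r^2}\to1$ as $r\to0$. Fix a small $r$. By Lemma 4.5 and the continuity of this integral in the pole, the multiplicity is less than $2$ in a space-time neighborhood of $(x_0,t_0)$. Being an integer, it equals $1$ there a.e.

By the theorem just quoted and (5.2), after discarding a further null set, $\Sigma$ is a graph $x_N=z(x',t)$ near $(x_0,t_0)$. We may assume that the point lies in the support of $\partial_t\chi$. Then one side of the graph is $O_a$ and the other is $O_b$. So $m$ is the area measure times $dt$, $|n|=1$, and $U$ is the speed of the graph.

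Since $U$ and $H=h\cdot n$ are square integrable, $z\in W^{2,1}_2$ locally. By (6.3),

$$z_t-a_{ij}(\nabla z)z_{ij}=\sigma^{-1}\bar F\sqrt{1+|\nabla z|^2},\qquad a_{ij}(\nabla z):=\delta_{ij}-\frac{z_iz_j}{1+|\nabla z|^2}.$$

The right-hand side is bounded and the coefficients are continuous. Hence $z\in W^{2,1}_k$ locally, for every finite $k$.

For such a graph, (6.10) holds with equality. Therefore $\mathcal Q+\mathcal W=\sigma UHm$ near the point. In particular, $\mathcal Q$ is absolutely continuous with respect to $m$ and vanishes on $\{U=0\}$.

On $\{U>0\}$, (6.9) forces $V=0$, and then $W=U\bar F$. Now (6.5) becomes

$$(U-\lambda)\big(F(x,\lambda)-\bar F\big)\le\gamma_*\sigma(U-\lambda)^2.$$

Letting $\lambda\to U$ from both sides, as in Minty's argument, we obtain $\bar F=F(x,U)$. This is (3.3). On $\{U=0\}$ we have $\sigma H=\bar F\le F(x,0)$. In both cases $U=G(x,H)$. ∎

## 7. Passage through the singularities

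For a smooth $\psi$ with $\nabla\psi\ne0$, put $U_\psi:=-\psi_t/|\nabla\psi|$ and $H_\psi:=-\operatorname{div}(\nabla\psi/|\nabla\psi|)$. Suppose that $\psi$ vanishes at $(x_0,t_0)\in\Sigma$, with $t_0>0$. We say that $\psi$ *touches from outside* if $\{\psi<0\}\subset O_a$ near this point, for $t\le t_0$. It *touches from inside* if $\{\psi>0\}\subset O_b$ there.

The bounds $0\le\mu\le\varphi_0/\sqrt\rho$ give the following rough information, proved in Lemma A.2:

$$\sigma U_\psi\ge\sigma H_\psi-F(x_0,0)\ \text{ (outside)},\qquad U_\psi\le H_\psi\ \text{ (inside)},\tag{7.1}$$

$$\overline B_r(x)\times\{t\}\subset O_b,\ t>0\quad\Longrightarrow\quad\big(x,\,t+r^2/(4N)\big)\in O_b.\tag{7.2}$$

**Lemma 7.1.** *If $\psi$ touches from outside, then $U_\psi\ge G(x_0,H_\psi)$. If it touches from inside, then $U_\psi\le G(x_0,H_\psi)$.*

*Proof.* We perturb $\psi$ so that it touches at a regular point.

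Suppose that $\psi$ touches from outside and $U_\psi<G(x_0,H_\psi)$. Since the slices of $O_a$ increase, $U_\psi\ge0$. So $G(x_0,H_\psi)>0$, that is,

$$\sigma H_\psi>F(x_0,0).\tag{7.3}$$

Move the point to the origin, and write $\{\psi<0\}=\{x_N>\bar z(x',t)\}$. Add $|x'|^4+t^2$ to $\bar z$. Let $\mathcal C:=\{|x'|\le r,\ -r\le t\le0\}$, with $r\ll r_0\ll1$. On $\mathcal C$ define

$$\hat z(x',t):=\max\big(\{x_N\in[-r_0,r_0]:(x,t)\notin O_a\}\cup\{-r_0\}\big).$$

This function is upper semicontinuous and nonincreasing in $t$. We have $\hat z\le\bar z$, with equality only at the origin. Fix a small $\eta>0$ such that $\hat z-\bar z\le-3\eta$ on the parabolic boundary of $\mathcal C$. By (7.1), where $\hat z>-r_0$ we have, in the viscosity sense,

$$\hat z_t\le a_{ij}(\nabla\hat z)\hat z_{ij}+\sigma^{-1}F\big((x',\hat z),0\big)\sqrt{1+|\nabla\hat z|^2}.\tag{7.4}$$

Let $z^l$, $l\to\infty$, be the sup-convolutions of $\hat z$ in $(x',t)$. They are semiconvex and nonincreasing in $t$. Put $u^l:=z^l-\bar z$. Consider the affine functions $A(x')$ with $|\nabla A|\le\eta$ and $-\eta\le A(0)\le-\eta/2$. Let $\mathcal C_l$ be the set of points $(x',t)$ at which $u^l=A$ for some such $A$, while $u^l\le A$ in $\mathcal C$ up to time $t$.

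For large $l$, every $A$ has such a contact point, and these points stay away from the parabolic boundary. The Krylov–Tso inequality [25] gives

$$c\,\eta^N\le\int_{\mathcal C_l}u_t^l\det(-\nabla^2u^l)\,dx'dt.$$

It extends to semiconvex functions by mollification, because for fixed $l$ the integrands are bounded on the contact sets and converge a.e.

At a.e. point of $\mathcal C_l$ we have $u_t^l\ge0$, $\nabla^2u^l\le0$ and $|\nabla u^l|\le\eta$. Moreover, $z^l$ satisfies (7.4) there, with $F$ evaluated at a nearby point. It follows that $u_t^l+|\nabla^2u^l|\le C$. If $r$ and $\eta$ are small, (7.3) also gives $z_t^l\le-c$. These constants do not depend on $l$.

Hence $|\mathcal C_l|\ge c$. By the one-dimensional area formula, the sets

$$\{(x',z^l(x',t)):(x',t)\in\mathcal C_l\}\subset\mathbb R^N$$

have volume at least $c>0$. Some $x\notin Z'$ therefore belongs to infinitely many of them.

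Passing to the limit, we find a time $t$ and an affine function $A$ such that

$$\hat z(x',t)\ge x_N=\bar z(x',t)+A(x'),\qquad\hat z\le\bar z+A\ \text{ before time }t.$$

By monotonicity, the last inequality also holds at time $t$. Thus $\bar z+A$ touches from outside at $(x,t)\in\Sigma$, which is a regular point.

A strong solution of class $W^{2,1}_k$ with $k>N$ is a viscosity solution, by the maximum principle of [25]. So the graph of $\bar z+A$ satisfies $U\ge G(x,H)$ at $(x,t)$. For small $r$ and $\eta$, this contradicts the strict inequality at the origin.

For touching from inside, we use the lowest point outside $O_b$, inf-convolutions $z^l$, and $u^l:=\bar z-z^l$. There are two changes. First, the bound $z_t^l\le-c$ now follows from $u_t^l\ge0$ and $U_\psi>G\ge0$. Second, the ordering extends to the contact time by (7.2). ∎

**Conclusion of the proof of Theorem 3.1.** Extend $O_a$ to include the exterior of $\Omega$. We claim that $1-1_{O_a}$ is a viscosity subsolution of the equation in (3.7), and that $1_{O_b}$ is a supersolution.

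Lemma 7.1 treats test functions with $\nabla\psi\ne0$. When $\nabla\psi=0$, it suffices to consider the case $\nabla^2\psi=0$ and to check the sign of $\psi_t$ [4, 14]. The inequality $\psi_t\le0$ for the subsolution follows from monotonicity. The inequality $\psi_t\ge0$ for the supersolution follows from (7.2).

We recall the comparison principle [5, 14, 15] in the form we need. Suppose that the indicator of a closed evolving set with bounded slices is a subsolution, and that the indicator of an open evolving set is a supersolution. If the first set is contained in the second initially, it remains so. The closed and open superlevel sets of $\Psi$ have these respective properties. The principle applies here because $G$ is Lipschitz continuous and nondecreasing in $H$.

Comparing with $\{\Psi\ge\eta\}$ and $\{\Psi>-\eta\}$, and letting $\eta\to0$, we get

$$\{\Psi>0\}\subset O_b,\qquad\{\Psi<0\}\subset O_a.$$

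This holds for every subsequence, so the whole family converges. The rate $O(\varepsilon)$ follows from Lemma 4.2.

By (3.4), $G$ is positive on the level sets of $d$ near $\partial E_0$. Comparison with these level sets gives, for small $\delta>0$,

$$\{\Psi(\delta)\ge0\}\subset\{d\ge c\delta\}\subset E_0.\tag{7.5}$$

Since the equation is autonomous, $\{\Psi(t+\delta)\ge0\}\subset\{\Psi(t)>0\}$ for all $t$. So $\Psi(x,\cdot)$ vanishes at most once, and it is negative afterwards. This defines $\tau$, which is continuous because $\Psi$ is. Its graph is $\Sigma$, and Lemma 6.4 gives the last assertion of the theorem. By (5.5), $0<U(x)<\infty$ for a.e. $x$ with $\tau(x)<\infty$. ∎

## 8. Long-time behavior

We prove Theorem 3.2. We first identify the limit of $I(T)$, and then show that nothing changes after the inclusion has disappeared.

**Lemma 8.1.** *$I(T)\to D(a)\,U\,1_{\{\tau<T\}}$ in measure on $\Omega$.*

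*Proof.* The set $\{\tau=T\}=\Sigma_T$ is null. Outside $\{\tau\le T\}$ the assertion holds because $\mathcal Q$ is carried by $\Sigma$.

For $\lambda>0$ and $\eta>0$ we have

$$\big|I(T)-\lambda D(\rho(T))+\lambda D(\rho_0^\varepsilon)\big|\le C\int_0^T\big(\eta\,\varepsilon\rho_t^2+\eta^{-1}Q_\lambda\big)\,dt.$$

By Lemma 6.4 and (5.5), the right-hand side converges on $\{\tau<T\}$ to a measure with Lebesgue density $C\sigma\big(\eta U+\eta^{-1}(U-\lambda)^2/U\big)$.

Let $\iota$ be a weak-star limit of $\min\{1,|I(T)-D(a)U|\}$ on this set. It is absolutely continuous. So for all rational $\lambda,\eta>0$ and a.e. $x$,

$$\iota\le D(a)|U-\lambda|+C\big(\eta U+\eta^{-1}(U-\lambda)^2/U\big).$$

Letting $\lambda\to U(x)$ and then $\eta\to0$ gives $\iota=0$. ∎

**Conclusion of the proof.** Since $0\le\varphi\le\varphi_0$, Lemma 8.1 gives the convergence of $\varphi(T)$ in every $L^k$.

The coefficient of $U$ in (3.9) is $2\sqrt a\,D(a)$. So, when $D(a)U\le\varphi_0$, relation (3.9) says that $\sqrt a\,(\varphi_0-D(a)U)=\sqrt b\,\varphi_0-\sigma H/2$. For larger $U$ the curvature $H$ is larger, and both sides of (3.8) vanish. This proves (3.8).

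If $\tau$ is finite, take $T>\max\tau$. By Theorem 3.1 and Lemma 4.2, $\int_\Omega e[\rho(T)]\le C\varepsilon$. Then (4.1) gives

$$\|\varphi(T)-\varphi_\infty\|_{L^1}\le C\int_T^\infty\!\!\int_\Omega\varepsilon\rho_t^2\le C\varepsilon,$$

and the assertion on $\varphi_\infty$ follows.

Finally, if $\varphi_0$ is constant, the equation in (3.7) is translation invariant. Fix $\delta$ as in (7.5) and a vector $x_1$ with $0<|x_1|<c\delta$. Comparison gives $\{\Psi(t+\delta)\ge0\}+x_1\subset\{\Psi(t)>0\}$. Since $E_0$ is bounded, iteration shows that $\{\Psi(t)\ge0\}$ is empty for large $t$. ∎

## Appendix

We construct barriers of the usual type; compare [5, 12]. Let $\mathcal L:=-\partial^2+f''(q)$, $c_1:=2(\sqrt b-\sqrt a)/\sigma$ and $c_2:=(b-a)/\sigma$. The right-hand sides of

$$\mathcal Lq_1=q^{-1/2}-c_1q',\qquad\mathcal Lq_2=1-c_2q'$$

are orthogonal to $q'$. So there are bounded solutions with exponentially decaying derivatives. At the end corresponding to the well $r_0$, they tend to $1/(\sqrt{r_0}f''(r_0))$ and $1/f''(r_0)$, respectively.

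Let $\tilde d(x,t)$ be smooth, and a signed distance near its zero set. For a smooth $\tilde\varphi(x)$ and $\eta\in\mathbb R$, put

$$\tilde\rho:=(q+\varepsilon\tilde\varphi\,q_1+\varepsilon\eta\,q_2)(\tilde d/\varepsilon).$$

Taylor expansion gives

$$\varepsilon\tilde\rho_t-\varepsilon\Delta\tilde\rho+\frac{f'(\tilde\rho)}\varepsilon-\frac{\tilde\varphi}{\sqrt{\tilde\rho}}=\eta+(\tilde d_t-\Delta\tilde d-c_1\tilde\varphi-c_2\eta)\,q'(\tilde d/\varepsilon)+O(\varepsilon).\tag{A.1}$$

On $\{\tilde d=0\}$ we have $\tilde d_t-\Delta\tilde d=H-U$. Away from that set, $q'(\tilde d/\varepsilon)$ is exponentially small.

**Lemma A.1.** *If (3.4) holds, there are data satisfying (3.5) and (3.6).*

*Proof.* Take $\tilde d=d$ and a small $\eta>0$. Take $\tilde\varphi\ge\varphi_0$, equal to $\varphi_0$ near $\partial E_0$ and constant near $\partial\Omega$. Then $\rho_0^\varepsilon:=\tilde\rho$ satisfies (3.6), by (A.1) and (3.4). It satisfies (3.5) because $q_1$ and $q_2$ are positive near $-\infty$. ∎

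**Lemma A.2.** *Properties (7.1) and (7.2) hold.*

*Proof.* Suppose that $\psi$ touches from outside and violates (7.1). Add $|x-x_0|^4+(t-t_0)^2$ to $\psi$, choose a small backward cylinder, and then subtract a small constant from $\psi$. Now $\psi(x_0,t_0)<0$, while the part of the parabolic boundary where $\psi\le0$ is a compact subset of $O_a$. Since $O_a$ is open, this remains true if the cylinder is extended slightly beyond $t_0$.

Let $\tilde d$ be the signed distance to $\{\psi=0\}$. Take $\tilde\varphi=\varphi_0$ and a small $\eta>0$. By (A.1), $\tilde\rho$ is a supersolution of the scalar equation with right-hand side $\varphi_0/\sqrt\rho$, of which $\rho$ is a subsolution. By the upper bounds in (4.3), $\rho\le\tilde\rho$ on the parabolic boundary. Hence $\rho\le\tilde\rho\to a$ near $(x_0,t_0)$, which contradicts $(x_0,t_0)\in\Sigma$.

For touching from inside, take $\tilde\varphi=0$ and a small $\eta<0$. Then $\tilde\rho$ is a subsolution of the Allen–Cahn equation, of which $\rho$ is a supersolution. The ordering on the boundary follows from $\rho>a$ and the lower bound in (4.3).

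The same subsolution proves (7.2). We apply it in $B_r(x)$, with the spheres of squared radius $3r^2/4-2N(s-t)$ at time $s\ge t$; these satisfy $U>H$. ∎
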